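\documentclass[11pt]{amsart}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{ytableau}
\ytableausetup{centertableaux,boxsize=1.2em}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\sT}{\mathsf{T}}
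\newcommand{\pp}{\mathsf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cs}{\tilde{s}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\cDes}{cDes}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Cyclic descents, cyclic sieving and root systems]
{Cyclic descents for tableaux:\\ cyclic sieving and root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adin, Reiner and Roichman showed that the descent map on the standard Young tableaux of a skew shape has a cyclic extension exactly when the shape is not a connected ribbon. We strengthen this theorem in two ways. First, whenever the obvious sign condition allows it, the shift can be chosen to exhibit cyclic sieving with the major index, separately for each number of cyclic descents, and to be part of a dihedral action. The same method proves a conjecture of Alexandersson, Linusson, Potka and Uhlin on promotion. Second, the theorem extends to every irreducible crystallographic root system, and in fact to all simple modules of the affine Hecke algebra. Both results come from the cohomology of type-selected parts of the affine Coxeter complex.
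\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\theta$ be a skew shape with $n$ cells, let $\SYT(\theta)$ be the set of its standard Young tableaux, and write $[n]:=\{1,\ldots,n\}$. The {\em descent set} $\Des(T)\subseteq[n-1]$ of $T\in\SYT(\theta)$ consists of those $i$ for which $i+1$ lies in a lower row than $i$. The sum of its elements is the {\em major index} $\maj(T)$. For instance,
\[
T=\begin{ytableau}1&2&4&5\\3&6&7\end{ytableau}
\qquad\text{has}\qquad \Des(T)=\{2,5\},\quad \maj(T)=7.
\]
Cyclic versions of the descent set were found by Cellini~\cite{Cellini} for permutations and by Rhoades~\cite{Rhoades} for rectangular tableaux. Abstracting from these, Adin, Reiner and Roichman~\cite{ARR} define a {\em cyclic extension} of $\Des$ to be a map $\cDes:\SYT(\theta)\to 2^{[n]}$, together with a permutation $p$ of $\SYT(\theta)$, such that for all $T$
\[
\begin{array}{rl}
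\text{(extension)} & \cDes(T)\cap[n-1]=\Des(T),\\
\text{(equivariance)} & \cDes(pT)=\cDes(T)+1 \pmod n,\\
\text{(non-Escher)} & \cDes(T)\ne\varnothing,\,[n].
\end{array}
\]
Their main result singles out the {\em connected ribbons}, the connected skew shapes without a $2\times2$ square.

\begin{theorem}[{\cite[Theorem 1.1]{ARR}}]\label{thm:ARR}
A cyclic extension exists on $\SYT(\theta)$ precisely when $\theta$ is not a connected ribbon, and the numbers $\#\cDes^{-1}(J)$ are then determined by $\theta$.
\end{theorem}

Their proof draws on the nonnegativity of Gromov--Witten invariants. Huang~\cite{Huang} later constructed a cyclic extension explicitly. Adin, Heged\"us and Roichman~\cite{AHR} carried the existence question over to Schur-positive sets, where it is decided by hook multiplicities.

These results do not prescribe the orbits of $p$, which in the rectangular case have a remarkable structure. Suppose that $p$ permutes a finite set $Y$ and $p^n=1$. Following Reiner, Stanton and White~\cite{RSW}, we say that $(Y,p,F(q))$ {\em exhibits the cyclic sieving phenomenon (CSP)} if $p^j$ has exactly $F(e^{2\pi ij/n})$ fixed points for every $j$. Put
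\[
f_\theta(q):=\sum_{T\in\SYT(\theta)}q^{\maj(T)},
\qquad
\SYT_k(\theta):=\{T\in\SYT(\theta):\#\cDes(T)=k\}.
\]
For a rectangle $\lambda$, Rhoades takes $p$ to be promotion and proves that $(\SYT(\lambda),p,q^{-b(\lambda)}f_\lambda(q))$ exhibits the CSP, where $b(\lambda)=\sum_i(i-1)\lambda_i$ \cite[Theorem 1.3]{Rhoades}. It is asked in \cite[\S7.3]{ARR} whether $p$ can be chosen so that this persists for other shapes. The same section records Bj\"orner's question about a compatible dihedral action. Alexandersson, Pfannerer, Rubey and Uhlin~\cite{APRU} proved that {\em some} action exhibits the CSP with $f_\theta$ as soon as $f_\theta$ is nonnegative at the $n$-th roots of unity, but their action is unrelated to descents.

Our first main result says that one action can meet all of these demands, and that the obvious obstruction is the only one.

\begin{theorem}\label{thm:CSP}
Let $\theta$ be a skew shape of size $n$ which is not a connected ribbon, let $\cDes$ come from any cyclic extension on $\SYT(\theta)$, and let $\kappa\in\ZZ$. The following are equivalent.
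\begin{enumerate}
\item[(a)] The number $\zeta^\kappa f_\theta(\zeta)$ is real and nonnegative whenever $\zeta^n=1$.
\item[(b)] There is a permutation $p$ with $p^n=1$ such that $(\cDes,p)$ is a cyclic extension and $(\SYT(\theta),p,q^\kappa f_\theta(q))$ exhibits the CSP.
\end{enumerate}
When they hold, $p$ can be chosen so that, in addition,
\begin{enumerate}
\item[(i)] for every $k$, the triple $\bigl(\SYT_k(\theta),\,p,\,q^\kappa\sum_{T\in\SYT_k(\theta)}q^{\maj(T)}\bigr)$ exhibits the CSP; and
\item[(ii)] some involution $\iota$ of $\SYT(\theta)$ satisfies $\iota p\iota=p^{-1}$ and $\cDes(\iota T)=-\cDes(T)\pmod n$.
\end{enumerate}
\end{theorem}

We prove more in Theorem~\ref{thm:tuples}. The tableaux fixed by $p^{n/d}$ have the same distribution of cyclic descent sets as the tableaux of the $d$-quotient of $\theta$. The result also holds for tuples of tableaux, and for pairs of the same shape no sign condition is needed. The actions are not explicit: we compute the number of orbits of each type, and then make arbitrary choices. For rectangles, however, the method applies to promotion itself.

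\begin{theorem}\label{thm:promotion}
Let $\lambda$ be a rectangle with at least two rows and two columns, equipped with promotion $p$ and the cyclic descent map of Rhoades. For every $k$, the triple
\[
\Bigl(\SYT_k(\lambda),\ p,\ q^{-b(\lambda)}\sum_{T\in\SYT_k(\lambda)}q^{\maj(T)}\Bigr)
\]
exhibits the CSP.
\end{theorem}

This was conjectured by Alexandersson, Linusson, Potka and Uhlin \cite[Conjecture 29]{ALPU}, who proved the two-row case. That case had also been announced by Ahlbach, Rhoades and Swanson; see \cite{ALPU} and \cite[\S7.3]{ARR}.

\medskip
Our second main result frees Theorem~\ref{thm:ARR} from type $A$. Ram~\cite{Ram1,Ram2} defined skew shapes and standard tableaux for every root system. The tableaux of a shape form a subset of the Weyl group, and they index a basis of a simple module of the extended affine Hecke algebra $\hH$. We call a shape a {\em connected ribbon} when this module has the central character of the trivial module; in rank $r$ there are $2^r$ such shapes. Their modules, and the twists of these by characters of the fundamental group, are the {\em ribbon modules}.

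Cyclic extensions become {\em affine extensions}, which take values in subsets of the affine Coxeter diagram. For a module without a tableau basis one can ask instead for an {\em affine descent basis}. In such a basis the $v$-eigenspaces of all $r+1$ Coxeter generators are coordinate subspaces, and each basis vector lies in some but not all of them. Section~\ref{sec:definitions} has the precise definitions.

\begin{theorem}\label{thm:types}
Let $\Phi$ be an irreducible crystallographic root system, and let $\hH$ be its extended affine Hecke algebra with a real parameter $v>1$.
\begin{enumerate}
\item[(a)] A simple $\hH$-module has an affine descent basis if and only if it is not a ribbon module.
\item[(b)] The descent map on the standard tableaux of a skew shape of type $\Phi$ has an affine extension if and only if the shape is not a connected ribbon. The fiber sizes of such an extension are unique.
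\end{enumerate}
\end{theorem}

In type $A$, part (b) is Theorem~\ref{thm:ARR}, now obtained without quantum cohomology. Part (a) goes beyond skew shapes even there.

The two proofs share one idea. The fiber size $\#\cDes^{-1}(J)$ is an Euler characteristic, as was observed for the Steinberg torus in \cite[\S7.2]{ARR}. We show that the underlying cohomology does not depend on $J$, except in the top degree. When the lower cohomology vanishes, this yields Theorem~\ref{thm:types}. In type $A$ it turns each fiber size into a character of the stabilizer of $J$. The orbit numbers required by Theorem~\ref{thm:CSP} are multiplicities in these characters, taken for the {\em quotients} of $\theta$, and so they are nonnegative.

Section~\ref{sec:definitions} sets up affine extensions, and Section~\ref{sec:complexes} computes the cohomology. Theorems~\ref{thm:CSP} and~\ref{thm:promotion} are proved in Section~\ref{sec:CSP-proof}, and Theorem~\ref{thm:types} in Section~\ref{sec:types-proof}. Section~\ref{sec:remarks} discusses the limits of the results and some open problems.

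\section{Affine descents: definitions and examples}\label{sec:definitions}

\subsection{Affine Hecke algebras}

Let $\Phi$ be an irreducible reduced crystallographic root system spanning a Euclidean space $E$. Its simple roots are $\alpha_i$ for $i\in S=\{1,\ldots,r\}$, its Weyl group is $W$, and its root and weight lattices are $Q\subseteq P$. The group $\tW=Q\rtimes W$ is an infinite Coxeter group. Its generators $s_i$, for $i\in\tS:=S\cup\{0\}$, are the reflections in the walls of the fundamental alcove. Each proper subset $I\subsetneq\tS$ generates a finite subgroup $W_I$. One has $P\rtimes W=\tW\rtimes\Omega$, where the {\em fundamental group} $\Omega\cong P/Q$ is the stabilizer of the alcove and permutes $\tS$.

Fix a real number $v\ge1$. Let $\HH$ be the Hecke algebra of $\tW$ over $\CC$, with standard basis $\sT_w$ and quadratic relations $(\sT_i-v)(\sT_i+1)=0$, and let $\hH=\HH\rtimes\Omega$. The trivial $\HH$-module $\one$ is given by $\sT_i\mapsto v$. For $I\subseteq\tS$, the $\sT_i$ with $i\in I$ generate a subalgebra $\HH_I$. If $I\ne\tS$ it contains the idempotent
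\[
e_I=\Bigl(\sum_{w\in W_I}v^{\ell(w)}\Bigr)^{-1}\sum_{w\in W_I}\sT_w .
\]
For a finite-dimensional $\hH$-module $M$ and $\varnothing\ne J\subseteq\tS$, define
\begin{equation}\label{eq:m}
\begin{aligned}
M(J)&:=\{y\in M:\sT_iy=vy\text{ for all }i\notin J\}=e_{\tS\setminus J}M,\\
m_M(J)&:=\sum_{\varnothing\ne I\subseteq J}(-1)^{\#(J\setminus I)}\dim M(I).
\end{aligned}
\end{equation}
The spaces $M(J)$ increase with $J$, and $\omega M(J)=M(\omega J)$ for $\omega\in\Omega$. By inclusion-exclusion,
\begin{equation}\label{eq:inversion}
\dim M(J)=\sum_{\varnothing\ne I\subseteq J}m_M(I).
\end{equation}
When $v=1$ we regard each $W$-module as an $\hH$-module on which translations act trivially.

\subsection{Affine extensions and affine descent bases}

\begin{definition}\label{def:extension}
Let $\TTT$ be a finite set with a map $\Des:\TTT\to2^S$. A finite-dimensional $\hH$-module $M$ {\em models} $\Des$ if
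\[
\#\{T:\Des(T)\subseteq J\}=\dim M(J\cup\{0\})\qquad\text{for all }J\subseteq S.
\]
An {\em affine extension} of $\Des$, relative to $M$, is a map $\cDes:\TTT\to2^{\tS}$ together with an action of $\Omega$ on $\TTT$, such that
\[
\begin{array}{rl}
\text{(extension)} & \cDes(T)\cap S=\Des(T),\\
\text{(equivariance)} & \cDes(\omega T)=\omega\cDes(T),\\
\text{(non-Escher)} & \cDes(T)\ne\varnothing,\,\tS,\\
\text{(parabolic)} & \#\{T:\cDes(T)\subseteq J\}=\dim M(J)\quad\text{for }\varnothing\ne J\subseteq\tS.
\end{array}
\]
\end{definition}

The last axiom says that deleting {\em any} node $i$, not only $0$, leaves the descent distribution of $M$ over the finite Hecke algebra $\HH_{\tS\setminus\{i\}}$. In type $A$ it follows from the first two axioms, because $\Omega$ moves each nonempty $J$ to a set containing $0$. In the other types $\Omega$ is not transitive on $\tS$, and the axiom has to be imposed.

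The next lemma is the counterpart of \cite[Lemma 2.2]{ARR}.

\begin{lemma}\label{lem:fibers}
Suppose that $M$ models $\Des$. Every affine extension has $\#\cDes^{-1}(J)=m_M(J)$ for all nonempty $J$. An affine extension exists if and only if all $m_M(J)$ are nonnegative and $m_M(\tS)=0$.
\end{lemma}

\begin{proof}
The fiber over $\varnothing$ is empty, so the parabolic axiom and inclusion-exclusion give the fiber sizes. Hence the conditions are necessary. If they hold, consider the set of pairs $(J,a)$ with $J\neq\varnothing$ and $1\le a\le m_M(J)$, with $\Omega$ acting on the first coordinate. By \eqref{eq:inversion}, the map $(J,a)\mapsto J$ satisfies the last three axioms. In particular $J\cap S$ is distributed on these pairs as $\Des$ is on $\TTT$. Transport the structure to $\TTT$ along a bijection which carries $J\cap S$ to $\Des$.
\end{proof}

\begin{definition}
For $y\in M$ put $\cDes(y):=\{i\in\tS:\sT_iy\ne vy\}$. A basis $B$ of $M$ is an {\em affine descent basis} if each of the spaces $\ker(\sT_i-v)$, $i\in\tS$, is spanned by a subset of $B$, and $\cDes(y)\ne\varnothing,\tS$ for all $y\in B$.
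\end{definition}

\subsection{Skew Specht modules}\label{subsec:typeA}

Take $\Phi=A_{n-1}$ and $v=1$, and identify $\tS$ with $[n]$ by writing $n$ for $0$. On an $\symm_n$-module, $s_i$ acts as the transposition $(i,i+1)$, with indices modulo $n$. The generator $i\mapsto i+1$ of $\Omega$ acts as the long cycle $c=(1,2,\ldots,n)$.

A nonempty set $I\subseteq[n]$ cuts the circle $\ZZ/n\ZZ$ into arcs, by a cut after each $i\in I$. Let $\alpha(I,n)$ be the list of their lengths. The $s_i$ with $i\notin I$ generate the Young subgroup whose blocks are these arcs. So if $V$ is the skew Specht module with Frobenius characteristic $s_\theta$, then $\dim V(I)=\langle s_\theta,h_{\alpha(I,n)}\rangle$. It follows by standardization of semistandard tableaux that $V$ models the descent map on $\SYT(\theta)$. We write
\begin{equation}\label{eq:mtheta}
m_\theta(J):=m_V(J)=\langle s_\theta,\cs_{J,n}\rangle,
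\qquad\text{where}\quad
\cs_{J,n}:=\sum_{\varnothing\ne I\subseteq J}(-1)^{\#(J\setminus I)}h_{\alpha(I,n)}
\end{equation}
is the affine ribbon Schur function of \cite{ARR}. The number $m_\theta(J)$ is unchanged when $J$ is shifted or negated modulo $n$. Every cyclic extension satisfies the parabolic axiom, so its fiber sizes are the numbers $m_\theta(J)$. An affine extension is the same thing as a cyclic extension with $p^n=1$.

\subsection{Skew shapes for root systems}\label{subsec:Ram}

Now let $v>1$, and define $\rho^\vee\in E$ by $\langle\rho^\vee,\alpha_i\rangle=1$ for all $i\in S$. We use the Bernstein presentation \cite[\S3]{Lusztig}. The algebra $\hH$ contains the group algebra $\CC[P]$, with basis $X^x$. The products $\sT_wX^x$ ($w\in W$, $x\in P$) form a basis of $\hH$, those with $x\in Q$ form a basis of $\HH$, and
\begin{equation}\label{eq:Bernstein}
X^x\sT_i-\sT_iX^{s_ix}=(v-1)\frac{X^x-X^{s_ix}}{1-X^{-\alpha_i}}\qquad(i\in S).
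\end{equation}
The subalgebra $\CC[P]^W$ is central. For $x\in Q$, the element $X^x$ acts on $\one$ by $v^{\langle\rho^\vee,x\rangle}$. The {\em weights} of a module are the characters of $P$ which occur in it. We identify $\nu\in E$ with the character $x\mapsto v^{\langle\nu,x\rangle}$.

Let $\gamma\in E$ be dominant, and let $K$ be a set of roots $\alpha$ with $\langle\gamma,\alpha\rangle=1$. Following Ram, let $\FFF^{\gamma,K}$ be the set of $w\in W$ such that, for every positive root $\alpha$,
\[
\langle\gamma,\alpha\rangle=0\ \Longrightarrow\ w\alpha>0,
\qquad
\langle\gamma,\alpha\rangle=1\ \Longrightarrow\ (w\alpha<0\iff\alpha\in K).
\]

\begin{definition}\label{def:skew}
The pair $(\gamma,K)$ is a {\em skew shape of type $\Phi$} if $\langle w\gamma,\alpha_i\rangle\ne0$ for all $w\in\FFF^{\gamma,K}$ and $i\in S$, and there is a simple $\hH$-module $M^{\gamma,K}$ with a basis of weight vectors of weights $w\gamma$, $w\in\FFF^{\gamma,K}$. The elements of $\FFF^{\gamma,K}$ are its {\em standard tableaux}, and
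\[
\Des(w):=\{i\in S:\ell(s_iw)<\ell(w)\}=\{i\in S:\langle w\gamma,\alpha_i\rangle<0\}.
\]
\end{definition}

Ram constructs $M^{\gamma,K}$ under an explicit combinatorial condition on the subsystems of rank two \cite[Theorem 3.1]{Ram1}; see also \cite{Ram2}. (His $q$ and $T_i$ are $v^{1/2}$ and $v^{-1/2}\sT_i$.) The condition holds whenever $\gamma$ is regular and $\FFF^{\gamma,K}\neq\varnothing$. In type $A$ one recovers the usual skew shapes: the $w\gamma$ are the content vectors of the standard Young tableaux, and $\Des$ is the usual descent set. Lemma~\ref{lem:models} will show that $M^{\gamma,K}$ models $\Des$. Affine extensions in Theorem~\ref{thm:types} are taken relative to this module.

The {\em connected ribbons} are the skew shapes with $\gamma=\rho^\vee$. In type $A$ this says that the contents are $n$ consecutive integers, which agrees with the usual notion. Here $K$ is an arbitrary set of simple roots, viewed as a subset of $S$, and $\FFF^{\rho^\vee,K}$ is the set of $w\in W$ with right descent set $K$. Each character $z$ of $P/Q$ gives an automorphism $X^x\mapsto z(x)X^x$ of $\hH$ which fixes $\HH$ pointwise. The {\em ribbon modules} are the twists of the modules $M^{\rho^\vee,K}$ by these automorphisms.

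\section{Type-selected complexes}\label{sec:complexes}

In this section $v\ge1$ is arbitrary, and $M$ is a finite-dimensional $\hH$-module.

\subsection{The complexes and their cohomology}

Consider the exterior algebra on symbols $\xi_i$, $i\in\tS$. For $I=\{i_0<\cdots<i_k\}$ put $\xi_I=\xi_{i_0}\wedge\cdots\wedge\xi_{i_k}$. For nonempty $J\subseteq\tS$ define a cochain complex in degrees $0\le k<\#J$ by
\[
C_J^k(M):=\bigoplus_{I\subseteq J,\ \#I=k+1}M(I)\otimes\xi_I,
\qquad
y\otimes\xi_I\longmapsto\sum_{j\in J}y\otimes\xi_j\wedge\xi_I .
\]
The stabilizer $\Omega_J$ of $J$ acts diagonally on it. Setting $\xi_i=0$ for $i\notin J$ gives an $\Omega_J$-equivariant map of complexes $C_{\tS}(M)\to C_J(M)$.

\begin{proposition}\label{prop:cohomology}
One has $H^k(C_{\tS}(M))\cong\Ext^k_{\HH}(\one,M)$ for all $k$. The map
\[
H^k(C_{\tS}(M))\longrightarrow H^k(C_J(M))
\]
is bijective for $k<\#J-1$ and injective for $k=\#J-1$.
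\end{proposition}

The first assertion is standard; see Opdam and Solleveld~\cite{OS} for resolutions of this kind. The proof below is the Hecke algebra form of Bj\"orner's shelling of the Coxeter complex~\cite{Bjorner}.

\begin{proof}
For $I\subseteq\tS$ let $R(I)=\HH\otimes_{\HH_{\tS\setminus I}}\one$, with generator $x_I=1\otimes1$. Then $R(\varnothing)=\one$. For $I\ne\varnothing$, the module $R(I)\cong\HH e_{\tS\setminus I}$ is projective and $\Hom_{\HH}(R(I),M)=M(I)$. Make $R_J=\bigoplus_{I\subseteq J}R(I)$ into a chain complex by placing $R(I)$ in degree $\#I-1$ and setting
\[
\partial x_{\{i_0<\cdots<i_k\}}=\sum_{a=0}^k(-1)^a\,x_{\{i_0,\ldots,i_k\}\setminus\{i_a\}}.
\]
Applying $\Hom_{\HH}(-,M)$ to its part in nonnegative degrees gives $C_J(M)$.

Let $D(w)$ denote the right descent set of $w\in\tW$. The module $R(I)$ has the basis $\sT_wx_I$ with $D(w)\subseteq I$. If $i\in D(w)$, then $\sT_wx_{I\setminus\{i\}}$ is a multiple of a basis vector $\sT_{w'}x_{I\setminus\{i\}}$ with $\ell(w')<\ell(w)$. Filter $R_J$ by length. The associated graded complex is a direct sum, over all $w$ with $D(w)\subseteq J$, of the complexes of the Boolean intervals $\{I:D(w)\subseteq I\subseteq J\}$. Such a summand is exact unless $D(w)=J$, in which case it is concentrated in degree $\#J-1$. Hence $R_J$ is exact in degrees less than $\#J-1$. Since $\tW$ is infinite, no $w$ has $D(w)=\tS$. So $R_{\tS}$ is exact and gives a projective resolution of $\one$. This proves the first assertion.

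By the long exact sequence, $R_{\tS}/R_J$ is exact in degrees at most $\#J-1$. It is a complex of projective modules in nonnegative degrees, so it splits in that range. Thus $\Hom_{\HH}(R_{\tS}/R_J,M)$ has no cohomology in degrees at most $\#J-1$. This complex is the kernel of the surjection $C_{\tS}(M)\to C_J(M)$, and the second assertion follows.
\end{proof}

\subsection{A criterion for affine descent bases}

\begin{theorem}\label{thm:basis}
The module $M$ has an affine descent basis if and only if $\Ext^k_{\HH}(\one,M)=0$ for all $k\geq 0$. In that case the basis has $m_M(J)$ vectors $y$ with $\cDes(y)=J$, and it can be chosen so that $\Omega$ permutes it up to scalars.
\end{theorem}

\begin{proof}
Given an affine descent basis, $M(I)$ is spanned by the basis vectors $y$ with $\cDes(y)\subseteq I$. This gives the count. It also splits $C_{\tS}(M)$ into the complexes of the intervals $\{I:\cDes(y)\subseteq I\subseteq\tS\}$. These intervals avoid $\varnothing$ and have positive length, so $C_{\tS}(M)$ is exact.

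Conversely, suppose that the $\Ext$ groups vanish. By Proposition~\ref{prop:cohomology}, the cohomology of $C_J(M)$ is concentrated in the top degree, where it equals
\[
M(J)\Big/\sum_{\varnothing\ne I\subsetneq J}M(I).
\]
Taking Euler characteristics, this quotient has dimension $m_M(J)$. It is zero for $J=\tS$. Let $B_J$ be a complement to $\sum_{\varnothing\ne I\subsetneq J}M(I)$ in $M(J)$. By induction $M(J)=\sum_{\varnothing\ne I\subseteq J}B_I$, and by \eqref{eq:inversion} the sum is direct. Apply this to $M=M(\tS)$ and to $\ker(\sT_i-v)=M(\tS\setminus\{i\})$. It shows that bases of the spaces $B_J$ together form an affine descent basis.

Finally, for one $J$ in each $\Omega$-orbit choose $B_J$ stable under the finite abelian group $\Omega_J$, and choose an eigenbasis of it. Use translates of this basis for the rest of the orbit.
\end{proof}

\begin{remark}
Decompositions adapted to all parabolic fixed spaces go back to Solomon~\cite{Solomon} for finite Coxeter groups. For infinite Coxeter groups and buildings they appear, as a tool for computing cohomology, in the work of Dymara and Januszkiewicz~\cite{DJ} and of Davis, Dymara, Januszkiewicz and Okun~\cite{DDJO}.
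\end{remark}

\subsection{The Steinberg torus and characters of stabilizers}

Let $v=1$ and let $V$ be a finite-dimensional $W$-module. Put
\[
a_k:=\dim\Hom_W(\wedge^kE_{\CC},V),\qquad b_k:=a_k-a_{k-1}+\cdots+(-1)^ka_0 .
\]

\begin{lemma}\label{lem:torus}
The space $H^k(C_{\tS}(V))$ has dimension $a_k$, and $\Omega$ acts trivially on it.
\end{lemma}

\begin{proof}
The face of the fundamental alcove with vertex set $I$ has stabilizer $W_{\tS\setminus I}$. So $C_{\tS}(V)$ is the complex of $\tW$-equivariant $V$-valued cochains on the triangulation of $E$ by alcoves. Equivalently, it is the complex of $W$-equivariant cochains on the {\em Steinberg torus} $E/Q$ of \cite{DPS}. Its cohomology is $\Hom_W(H_k(E/Q;\CC),V)$, and $H_k(E/Q;\CC)\cong\wedge^kE_\CC$.

Write $\omega\in\Omega$ as $\tau w$, where $w\in W$ and $\tau$ is translation by an element of $P$. On an equivariant cochain $\varphi$ it acts by
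\[
(\omega\varphi)(\sigma)=w\,\varphi(w^{-1}\tau^{-1}\sigma)=\varphi(\tau^{-1}\sigma).
\]
A translation of the torus is homotopic to the identity, so it acts trivially on homology.
\end{proof}

If $g\in\Omega$ preserves a set $I$, write $\cyc(g,I)$ for its number of cycles on $I$ and $\sgn(g,I)$ for its sign there. By a {\em character} we mean the character of an actual, possibly zero, representation.

\begin{proposition}\label{prop:character}
Let $\varnothing\ne J\subseteq\tS$ and suppose that $b_{\#J-1}\ge0$. Then
\[
\chi_{V,J}(g):=\sum_{\substack{\varnothing\ne I\subseteq J\\ gI=I}}(-1)^{\cyc(g,J\setminus I)}\tr\bigl(g\mid V(I)\bigr)
\]
is a character of $\Omega_J$.
\end{proposition}

\begin{proof}
Let $t=\#J$. If $gI=I$, then $g\xi_I=\sgn(g,I)\xi_I$ and $(-1)^{\#I}\sgn(g,I)=(-1)^{\cyc(g,I)}$. Therefore
\[
\chi_{V,J}(g)=\sgn(g,J)\sum_{k=0}^{t-1}(-1)^{t-1-k}\tr\bigl(g\mid C^k_J(V)\bigr).
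\]
By the Hopf trace formula we may replace the cochains by the cohomology. Let $U$ be the cokernel of $H^{t-1}(C_{\tS}(V))\to H^{t-1}(C_J(V))$. Proposition~\ref{prop:cohomology} and Lemma~\ref{lem:torus} give
\[
\chi_{V,J}(g)=\sgn(g,J)\bigl(\tr(g\mid U)+b_{t-1}\bigr).\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:CSP} and~\ref{thm:promotion}}\label{sec:CSP-proof}

We return to the setting of Subsection~\ref{subsec:typeA}.

\subsection{Quotients of shapes and of sets}

Write $\pp_j$ for the power sum symmetric functions. Let $\phi_d$ be the adjoint of the plethysm $F\mapsto\pp_d[F]$. It is the ring endomorphism which sends $h_j\mapsto h_{j/d}$ and $\pp_j\mapsto d\,\pp_{j/d}$ if $d\mid j$, and sends both to zero otherwise. Clearly $\phi_{de}=\phi_d\phi_e$. The skew form of Littlewood's formula \cite[Ch.~I, \S5, Ex.~24]{Macdonald} states that
\begin{equation}\label{eq:Littlewood}
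\phi_d\,s_\theta=\epsilon_d(\theta)\,s_{\theta^{[d]}},\qquad\epsilon_d(\theta)\in\{0,1,-1\}.
\end{equation}
Here $\epsilon_d(\theta)\ne0$ exactly when $\theta$ has a border strip tableau with all strips of size $d$. In that case $\theta^{[d]}$ is a skew shape of size $n/d$, the direct sum of the $d$ skew shapes in the $d$-quotient of $\theta$. If $\epsilon_d(\theta)=0$, we agree that $s_{\theta^{[d]}}$ and $m_{\theta^{[d]}}$ vanish.

For $d\mid n$, call $J\subseteq[n]$ {\em $d$-symmetric} if $J+n/d=J$ modulo $n$. Its reduction modulo $n/d$ is then denoted by $J^{[d]}\subseteq[n/d]$.

\begin{lemma}\label{lem:quotient}
If $\theta$ is not a connected ribbon and $\epsilon_d(\theta)\ne0$, then $\theta^{[d]}$ is not a connected ribbon.
\end{lemma}

\begin{proof}
By the Murnaghan--Nakayama rule, $\langle s_\theta,\pp_n\rangle\ne0$ if and only if $\theta$ is a connected ribbon. Now use $\langle s_\theta,\pp_n\rangle=\langle\phi_ds_\theta,\pp_{n/d}\rangle$.
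\end{proof}

\begin{proposition}\label{prop:typeA-character}
Suppose that $\theta$ is not a connected ribbon, and let $J\subseteq[n]$ be nonempty and $D$-symmetric. On a cyclic group of order $D$, the function whose value at each element of order $d$ is
\[
\langle\phi_ds_\theta,\cs_{J^{[d]},n/d}\rangle=\epsilon_d(\theta)\,m_{\theta^{[d]}}(J^{[d]})
\]
is a character. It is the restriction of $\chi_{V,J}$, where $V$ is the skew Specht module of $\theta$.
\end{proposition}

\begin{proof}
Here $a_k=\langle s_\theta,s_{(n-k,1^k)}\rangle$. These hook multiplicities are computed in \cite[\S3.5]{ARR}. They vanish if $\theta$ contains a $2\times2$ square. Otherwise $\sum_ka_kx^k=x^{h-l}(1+x)^{l-1}$, where $\theta$ has $h$ nonempty rows and $l$ connected components, and $l\ge2$ by hypothesis. In both cases $\sum_kb_kx^k=(1+x)^{-1}\sum_ka_kx^k$ has nonnegative coefficients. So $\chi_{V,J}$ is a character, by Proposition~\ref{prop:character}.

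Let $g\in\langle c\rangle$ have order $d$, and let $I$ be nonempty and $d$-symmetric. Let $G_I$ be the Young subgroup whose blocks are the arcs cut out by $I$, and put $\beta=\alpha(I^{[d]},n/d)$. The element $g$ permutes the blocks in cycles of length $d$, one cycle for each part of $\beta$. For a uniformly random $w\in G_I$, the cycle type of $gw$ is therefore that of a uniformly random element of $\symm_\beta$, with all parts multiplied by $d$. Hence
\[
\tr\bigl(g\mid V(I)\bigr)=\frac1{\#G_I}\sum_{w\in G_I}\tr(gw\mid V)
=\langle s_\theta,\pp_d[h_\beta]\rangle=\langle\phi_ds_\theta,h_\beta\rangle .
\]
Since $\cyc(g,J\setminus I)=\#(J^{[d]}\setminus I^{[d]})$, summing over $I$ gives the stated value.
\end{proof}

\subsection{The major index at roots of unity}

Pfannerer~\cite{Pfannerer} evaluated the joint distribution of the descent number and the major index at roots of unity by means of principal specializations. We use the same device for the cyclic descent number.

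\begin{proposition}\label{prop:maj}
Suppose that $\theta$ is not a connected ribbon, and let $\zeta$ be a primitive $d$-th root of unity, where $d\mid n$. For every cyclic extension and every $k\geq1$,
\[
\sum_{T\in\SYT_k(\theta)}\zeta^{\maj(T)}
=\epsilon_d(\theta)\sum_{\substack{J\ d\text{-symmetric}\\ \#J=k}}m_{\theta^{[d]}}(J^{[d]}).
\]
In particular, $f_\theta(\zeta)$ is an integer with sign $\epsilon_d(\theta)$.
\end{proposition}

\begin{proof}
Call the left side $A_k$, and let $B_k$ be the part of it coming from tableaux with $n\in\cDes(T)$. Writing $\Sigma J$ for the sum of the elements of $J$, we have $A_k=\sum_{\#J=k}m_\theta(J)\zeta^{\Sigma J}$. Shifting $J$ multiplies its term by $\zeta^k$. If $d\nmid k$, this gives $A_k=0$, as claimed. If $d\mid k$, the terms are shift invariant, so $B_k=\frac knA_k$.

By \cite[Proposition 7.19.12]{EC2},
\[
\sum_{T\in\SYT(\theta)}t^{\#\Des(T)}q^{\maj(T)}=\prod_{i=0}^n(1-tq^i)\sum_{a\ge1}s_\theta(1,q,\ldots,q^{a-1})\,t^{a-1}.
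\]
Put $n'=n/d$. At $q=\zeta$ the left side is $\sum_k\bigl(A_kt^k+(1-t)B_kt^{k-1}\bigr)$, and the product is $(1-t)(1-t^d)^{n'}$. Also $s_\theta(1,\zeta,\ldots,\zeta^{dj-1})=(\phi_ds_\theta)(1^j)$, as one checks on power sums. Divide by $1-t$ and keep only the coefficients of the powers $t^{dj-1}$. With \eqref{eq:Littlewood}, the result is
\[
\sum_{j\ge1}\Bigl(\sum_{1\le i<j}A_{di}+\frac j{n'}A_{dj}\Bigr)u^j
=\epsilon_d(\theta)\,(1-u)^{n'}\sum_{j\ge1}s_{\theta^{[d]}}(1^j)\,u^j .
\]
This triangular system determines the $A_{dj}$. If $\epsilon_d(\theta)=0$, they all vanish. Otherwise $\theta^{[d]}$ has a cyclic extension, by Lemma~\ref{lem:quotient}, and we may repeat the computation for $\theta^{[d]}$ and the root of unity $1$. It shows that the numbers $\#\SYT_j(\theta^{[d]})$ satisfy the same system without the factor $\epsilon_d(\theta)$. Hence $A_{dj}=\epsilon_d(\theta)\,\#\SYT_j(\theta^{[d]})$, which is the claim.
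\end{proof}

\subsection{Construction of the action}

In Theorem~\ref{thm:CSP}, (b) implies (a) because numbers of fixed points are nonnegative. The rest of that theorem is the case $l=1$ of the next one, which needs a little notation.

Let $\theta_1,\ldots,\theta_l$ be skew shapes of size $n$, none of them a connected ribbon, each equipped with the map $\cDes$ of a cyclic extension. Put $\TTT=\prod_i\SYT(\theta_i)$. For $T=(T_1,\ldots,T_l)\in\TTT$, let $\cDes(T)$ be the tuple of the sets $\cDes(T_i)$, and let $\maj(T)=\sum_i\maj(T_i)$. The dihedral group
\[
G=\langle p,\iota\mid p^n=\iota^2=1,\ \iota p\iota=p^{-1}\rangle
\]
acts on tuples $\bJ=(J_1,\ldots,J_l)$ of nonempty subsets of $[n]$, with $p$ shifting and $\iota$ negating every $J_i$. If all $J_i$ are $d$-symmetric, we call $\bJ$ $d$-symmetric and put
\[
N_d(\bJ):=\prod_{i=1}^l m_{\theta_i^{[d]}}(J_i^{[d]}).
\]

\begin{theorem}\label{thm:tuples}
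Let $\kappa\in\ZZ$, and suppose that $\zeta^\kappa\prod_if_{\theta_i}(\zeta)\ge0$ whenever $\zeta^n=1$. Then $G$ has an action on $\TTT$ for which $\cDes$ is equivariant and
\begin{equation}\label{eq:fixed}
\#\{T\in\TTT:\ p^{n/d}T=T,\ \cDes(T)=\bJ\}=N_d(\bJ)
\end{equation}
for all $d\mid n$ and all $d$-symmetric $\bJ$. Each of the sets $\TTT'=\prod_i\SYT_{k_i}(\theta_i)$, with $p$ and $q^\kappa\sum_{T\in\TTT'}q^{\maj(T)}$, exhibits the CSP.
\end{theorem}

The hypothesis holds automatically if $\kappa=0$ and each shape is repeated an even number of times. For equal shapes and $\kappa=0$, the existence of a cyclic action with the unrefined CSP, without regard to descents, is the theorem of \cite{APRU}. As in that paper, we use the M\"obius inversion test of Alexandersson and Amini~\cite{AA}. Proposition~\ref{prop:typeA-character} takes the place of the estimates used there.

\begin{proof}
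Put $\epsilon_d=\prod_i\epsilon_d(\theta_i)$. By Proposition~\ref{prop:maj}, the hypothesis says that
\begin{equation}\label{eq:signs}
\zeta^\kappa=\epsilon_d\quad\text{whenever $d\mid n$, $\epsilon_d\ne0$, and $\zeta$ has order $d$.}
\end{equation}
Let $Z_d$ be the subgroup of order $d$ in $\langle p\rangle$. Fix $\bJ$, let $Z_D$ be its stabilizer in $\langle p\rangle$, and abbreviate $N_d=N_d(\bJ)$. With $\mu$ the M\"obius function, define
\[
o_k:=\frac kD\sum_{j\mid D/k}\mu(j)\,N_{kj}\qquad(k\mid D).
\]
By M\"obius inversion,
\begin{equation}\label{eq:orbits}
N_d=\sum_{k\,:\ d\mid k\mid D}\frac Dk\,o_k\qquad(d\mid D).
\end{equation}

{\em Step 1: each $o_k$ is a nonnegative integer.}
If $\epsilon_k=0$, then every $\epsilon_{kj}$ and every $N_{kj}$ vanishes, so $o_k=0$. Assume that $\epsilon_k\ne0$. By Lemma~\ref{lem:quotient}, we may apply Proposition~\ref{prop:typeA-character} to the shape $\theta_i^{[k]}$ and the $(D/k)$-symmetric set $J_i^{[k]}$. Note that
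\[
\phi_j\,s_{\theta_i^{[k]}}=\epsilon_k(\theta_i)\,\phi_{kj}\,s_{\theta_i}
=\epsilon_k(\theta_i)\,\epsilon_{kj}(\theta_i)\,s_{\theta_i^{[kj]}}.
\]
Multiplying the resulting $l$ characters, we find that
\[
\psi(z):=\epsilon_k\,\epsilon_{kj}\,N_{kj},\qquad j=\ord(z),
\]
is a character of the group of $(D/k)$-th roots of unity $z$. We claim that $z\mapsto N_{k\ord(z)}$ is a character as well. Only those $j$ with $\epsilon_{kj}\ne0$ need attention, since $N_{kj}=0$ for the others.
\begin{itemize}
\item If $\epsilon_k=1$, then $k\mid\kappa$ by \eqref{eq:signs}. Moreover \eqref{eq:signs} gives $z^{\kappa/k}=\epsilon_{kj}$ for $z=e^{2\pi i/j}$, and hence, by Galois conjugation, for all $z$ of order $j$. So $N_{k\ord(z)}=z^{\kappa/k}\psi(z)$.
\item If $\epsilon_k=-1$, then $2\kappa/k$ is an odd integer by \eqref{eq:signs}. Since $e^{2\pi i\kappa/(kj)}=\epsilon_{kj}=\pm1$, the number $2\kappa/(kj)$ is an integer. It divides an odd integer, so it is odd and $\epsilon_{kj}=-1$. So $N_{k\ord(z)}=\psi(z)$.
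\end{itemize}
This proves the claim. The primitive $j$-th roots of unity sum to $\mu(j)$. Hence $o_k$ is the multiplicity of the linear character $z\mapsto z$ in the character $z\mapsto N_{k\ord(z)}$.

{\em Step 2: the action.}
If the stabilizer of $\bJ$ in $G$ is $Z_D$, put $G_k=Z_k$ for $k\mid D$. Otherwise the stabilizer is generated by $Z_D$ and a reflection $\sigma$, and we put $G_k=\langle Z_k,\sigma\rangle$. Map $G/G_k$ onto the orbit of $\bJ$ by $gG_k\mapsto g\bJ$. The fiber over $\bJ$ is a single $Z_D$-orbit with stabilizer $Z_k$. The same holds for every other fiber, because all subgroups of $\langle p\rangle$ are normal in $G$.

Let $Y$ be the disjoint union of $o_k$ copies of $G/G_k$, taken over all $k\mid D$ and over one $\bJ$ from each $G$-orbit. The numbers $N_d(\bJ)$ are constant on $G$-orbits. So by \eqref{eq:orbits}, the fiber of $Y$ over any $d$-symmetric tuple $\bJ$ has exactly $N_d(\bJ)$ points fixed by $Z_d$. For $d=1$ this says that the fiber has the same size as $\cDes^{-1}(\bJ)$. Transport the action from $Y$ to $\TTT$ along a bijection which respects the fibers. This gives equivariance and \eqref{eq:fixed}.

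{\em Step 3: sieving.}
Let $\zeta=e^{2\pi ij/n}$ have order $d$, so that $p^j$ generates $Z_d$. An element fixed by $Z_d$ has $d$-symmetric cyclic descent sets. Proposition~\ref{prop:maj} and \eqref{eq:fixed} therefore give
\[
\zeta^\kappa\sum_{T\in\TTT'}\zeta^{\maj(T)}=\zeta^\kappa\epsilon_d\cdot\#\{T\in\TTT':p^jT=T\}.
\]
If $\epsilon_d\ne0$, then $\zeta^\kappa\epsilon_d=1$ by \eqref{eq:signs}. If $\epsilon_d=0$, then the left side is zero, and there are no fixed points by \eqref{eq:fixed}.
\end{proof}

\begin{example}
For $\lambda=(4,2,2)$ the $q$-hook formula gives $f_\lambda(q)=q^6[8]_q[7]_q[4]_q/[2]_q^2$. Its values at roots of unity of order $1,2,4,8$ are $56,8,0,0$. So Theorem~\ref{thm:CSP} applies with $\kappa=0$, and $p$ has six orbits of size $8$ and two of size $4$. Each of the sets $\{1,3,5,7\}$ and $\{2,4,6,8\}$ occurs twice as a cyclic descent set, and these four tableaux must form a single orbit. The construction in \cite[Lemma 2.2]{ARR} would split them into two orbits of size $2$.
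\end{example}

\begin{example}
Let $\lambda=(n-k,k)$ with $2\le k\le n/2$, so that $s_\lambda=h_{n-k}h_k-h_{n-k+1}h_{k-1}$. For a divisor $d>1$ of $n$, the sign $\epsilon_d(\lambda)$ is $1$ if $d\mid k$, is $-1$ if $d\mid k-1$, and is $0$ otherwise. By \eqref{eq:signs}, a suitable $\kappa$ exists if and only if $\gcd(n,k-1)\le2$, and then $\kappa=-k$ will do.
\end{example}

We can also say exactly when the action can be made free.

\begin{corollary}
Suppose that $\theta$ is not a connected ribbon. There is a cyclic extension in which all $p$-orbits have size $n$ if and only if $\epsilon_d(\theta)=0$ for all $d>1$.
\end{corollary}

\begin{proof}
If these signs vanish, apply Theorem~\ref{thm:CSP} with $\kappa=0$. Otherwise $\epsilon_d(\theta)\ne0$ for some prime $d$. Fill each column of $\theta^{[d]}$ with $1,2,3,\ldots$ from the top. This is the only semistandard tableau of its content, so $\langle s_{\theta^{[d]}},h_\beta\rangle=1$ for some $\beta$. The numbers $m_{\theta^{[d]}}(\cdot)$ are nonnegative, so by \eqref{eq:inversion} some $d$-symmetric $J$ has $m_{\theta^{[d]}}(J^{[d]})=1$. By Proposition~\ref{prop:typeA-character}, $m_\theta(J)$ is the degree of a character of $\ZZ/d\ZZ$ which takes the value $\pm1$ on a generator. Hence $m_\theta(J)\equiv\pm1\pmod d$. If $p^n=1$, it follows that $p^{n/d}$ fixes an element of $\cDes^{-1}(J)$.
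\end{proof}

\subsection{Promotion}

\begin{proof}[Proof of Theorem~\ref{thm:promotion}]
The Specht module of shape $\lambda$ has a Kazhdan--Lusztig basis $\{C_T\}$ indexed by $\SYT(\lambda)$. For $i<n$, the image of $s_i-1$ is spanned by the $C_T$ with $i\in\Des(T)$ \cite{KL}. For a rectangle, Rhoades proved that $\cDes$ is equivariant for promotion, and that $c\,C_T=\pm C_{pT}$ with a sign independent of $T$ \cite[Lemma 3.3 and Proposition 3.5]{Rhoades}.

Let $\{y_T\}$ be the dual basis of the dual module $V$, which is again the Specht module. Then $c\,y_T=\pm y_{pT}$. The fixed space of $s_i$ is spanned by the $y_T$ with $i\notin\cDes(T)$; for $i=n$ this follows by conjugating with $c$. So $V(I)$ is spanned by the $y_T$ with $\cDes(T)\subseteq I$. For $d$-symmetric $I$ we get
\[
\tr\bigl(c^{n/d}\mid V(I)\bigr)=\pm\#\{T:\ p^{n/d}T=T,\ \cDes(T)\subseteq I\},
\]
with a sign independent of $I$. By inclusion-exclusion over the nonempty $d$-symmetric sets, the number of $T$ with $p^{n/d}T=T$ and $\cDes(T)=J$ is $|\chi_{V,J}(c^{n/d})|$. By Proposition~\ref{prop:typeA-character} this equals $m_{\lambda^{[d]}}(J^{[d]})$. Thus promotion satisfies \eqref{eq:fixed}.

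The unrefined CSP of Rhoades shows that \eqref{eq:signs} holds with $\kappa=-b(\lambda)$. Step 3 of the proof of Theorem~\ref{thm:tuples} now gives the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:types}}\label{sec:types-proof}

Throughout this section $v>1$. For $I\subseteq S$, let $\hH_I$ be the subalgebra generated by $\HH_I$ and $\CC[P]$. We use the following standard consequence of \eqref{eq:Bernstein}. Let $I\subseteq I'\subseteq S$, and let $\CC_\nu$ be a one-dimensional $\hH_I$-module of weight $\nu$. Then $\hH_{I'}\otimes_{\hH_I}\CC_\nu$ has the basis $\sT_w\otimes1$, where $w$ runs over the minimal coset representatives for $W_{I'}/W_I$. The algebra $\CC[P]$ acts triangularly on this basis, with weights $w\nu$.

\subsection{Simple modules}

The next two lemmas are a Hecke algebra form of a theorem of Casselman and of Borel and Wallach on $p$-adic groups, according to which only the generalized Steinberg representations have cohomology \cite[Ch.~X]{BW}. We include the short proofs.

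\begin{lemma}\label{lem:vanishing}
If $M$ is a simple $\hH$-module which is not a ribbon module, then $\Ext^k_\HH(\one,M)=0$ for all $k$.
\end{lemma}

\begin{proof}
Suppose that some $\Ext$ group is nonzero, and let $\eta$ be a weight of $M$. The central subalgebra $\CC[Q]^W$ of $\HH$ acts on $M$ through $\eta$ and on $\one$ through $\rho^\vee$. The two induced actions on $\Ext$ coincide. Invariants of a finite group separate its orbits, so $\eta$ agrees on $Q$ with $\nu=w\rho^\vee$ for some $w\in W$. After twisting $M$, we may assume that $\eta=\nu$.

Let $K$ be the right descent set of $w$. Both $M$ and $M^{\rho^\vee,K}$ are quotients of $N=\hH\otimes_{\CC[P]}\CC_\nu$. The weights of $N$ are distinct, and its weight space for $\nu$ generates it. So every proper submodule lies in the sum of the other weight spaces, and $N$ has a unique simple quotient. Hence $M\cong M^{\rho^\vee,K}$, a contradiction.
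\end{proof}

\begin{lemma}\label{lem:ribbon}
If $M$ is $M^{\rho^\vee,K}$ or one of its twists, then $m_M(\tS)=(-1)^{r-\#K}$.
\end{lemma}

\begin{proof}
Write $m(M)=m_M(\tS)$. By \eqref{eq:m}, it is an alternating sum of traces of idempotents of $\HH$. Hence it is unchanged by twisting, additive in exact sequences, and constant in continuous families.

Fix $L\subseteq S$ and put $I=S\setminus L$. Let $\delta\in E$ be orthogonal to all $\alpha_i$ with $i\in I$. By \eqref{eq:Bernstein}, there is a one-dimensional $\hH_I$-module of weight $\rho^\vee+\delta$ on which each $\sT_i$, $i\in I$, acts by $v$. Let $N_\delta$ be the induced $\hH$-module. Its matrices in the basis $\sT_w\otimes1$ depend continuously on $\delta$.

The weights of $N_0$ are the $w\rho^\vee$ for which $w$ has right descent set inside $L$, each occurring once. We saw in the previous proof that a simple module is determined by any one weight of this form. So the composition factors of $N_0$ are the modules $M^{\rho^\vee,K}$ with $K\subseteq L$, each occurring once.

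If $L=\varnothing$, then $N_0$ restricts to $\one$, and $m(N_0)=(-1)^r$. If $L\ne\varnothing$, choose $\delta$ so that $\rho^\vee+\delta$ is longer than $\rho^\vee$. Then no composition factor of $N_\delta$ is a ribbon module. Lemma~\ref{lem:vanishing} and Theorem~\ref{thm:basis} give $m(N_0)=m(N_\delta)=0$. Thus
\[
\sum_{K\subseteq L}m(M^{\rho^\vee,K})=\begin{cases}(-1)^r&\text{if }L=\varnothing,\\0&\text{otherwise,}\end{cases}
\]
and inclusion-exclusion finishes the proof.
\end{proof}

\subsection{Standard tableaux}

\begin{lemma}\label{lem:models}
For every skew shape $(\gamma,K)$, the module $M^{\gamma,K}$ models the descent map on $\FFF^{\gamma,K}$.
\end{lemma}

\begin{proof}
Fix $I\subseteq S$, and call $\nu\in E$ {\em $I$-dominant} if $\langle\nu,\alpha_i\rangle>0$ for all $i\in I$. Let $N$ be any finite-dimensional $\hH_I$-module which is a direct sum of weight spaces $N_\nu$, where $\nu\in E$ and $\langle\nu,\alpha_i\rangle\ne0$ for all $i\in I$. Let $\pi$ be the projection onto the sum of the $I$-dominant weight spaces. We show that $\pi$ maps $e_IN$ isomorphically onto that sum. For $N=M^{\gamma,K}$ this says that $\dim e_IN=\#\{w\in\FFF^{\gamma,K}:\Des(w)\cap I=\varnothing\}$, as required.

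By \eqref{eq:Bernstein}, for $i\in I$ the operator $\sT_i-c_i(\nu)$ maps $N_\nu$ to $N_{s_i\nu}$, where
\[
c_i(\nu)=\frac{v-1}{1-v^{-\langle\nu,\alpha_i\rangle}}.
\]
Let $y=\sum_\nu y_\nu$ be a nonzero vector of $e_IN$. The $\nu$-component of the equation $\sT_iy=vy$ reads
\[
\bigl(v-c_i(\nu)\bigr)\,y_\nu=\bigl(\sT_i-c_i(s_i\nu)\bigr)\,y_{s_i\nu}.
\]
Choose $\nu$ with $y_\nu\ne0$ and $\langle\nu,\rho^\vee\rangle$ maximal. If $\langle\nu,\alpha_i\rangle<0$ for some $i\in I$, then $y_{s_i\nu}=0$ by maximality while $c_i(\nu)<0$, which contradicts the equation. So $\nu$ is $I$-dominant, and $\pi$ is injective on $e_IN$.

For surjectivity, let $\nu$ be $I$-dominant and let $y\in N_\nu$. The module $N'=\hH_I\otimes_{\CC[P]}\CC_\nu$ has the distinct weights $w\nu$, $w\in W_I$. None of them is orthogonal to an $\alpha_i$ with $i\in I$, and only $\nu$ is $I$-dominant. By injectivity for $N'$, the vector $\pi(e_I\otimes1)$ is a nonzero multiple of $1\otimes1$. Apply the homomorphism $N'\to N$ which sends $1\otimes1$ to $y$. It follows that $y$ is a multiple of $\pi(e_Iy)$.
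\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
A simple module which is not a ribbon module has an affine descent basis, by Lemma~\ref{lem:vanishing} and Theorem~\ref{thm:basis}. In particular it has $m_M(J)\ge0$ for all $J$, and $m_M(\tS)=0$. A ribbon module has $m_M(\tS)\ne0$ by Lemma~\ref{lem:ribbon}, so it has no such basis. This proves (a).

Comparing weights shows that $M^{\gamma,K}$ is a ribbon module exactly when $\gamma=\rho^\vee$. Part (b) now follows from the previous paragraph and Lemmas~\ref{lem:fibers} and~\ref{lem:models}.
\end{proof}

\section{Remarks and questions}\label{sec:remarks}

\subsection{Weyl group modules and left cells}

At $v=1$, Theorem~\ref{thm:basis} and Lemma~\ref{lem:torus} show that a $W$-module has an affine descent basis if and only if it contains no exterior power $\wedge^kE_\CC$, $0\le k\le r$. In type $A$ these powers are the hooks. So every non-hook Specht module has a basis compatible with the fixed spaces of all $n$ transpositions $(1,2),\ldots,(n-1,n),(n,1)$, and permuted up to scalars by the long cycle.

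The left descent map on a Kazhdan--Lusztig left cell is modeled by the cell module, because the image of $s_i-1$ is spanned by the basis vectors having $i$ as a descent~\cite{KL}. The exterior powers occur $2^r$ times in all in the regular representation. Hence all but at most $2^r$ of the left cells of $W$ have an affine extension.

\subsection{Limits of the dihedral statement}

One might hope to take $\iota$ in Theorem~\ref{thm:CSP} to be evacuation. One might also hope that the permutation character of the whole dihedral group can be made to agree with the Specht character, whenever the latter is nonnegative on that group. Both hopes fail for $\lambda=(4,3)$.

Formula \eqref{eq:mtheta} gives $m_\lambda(\{2,5\})=m_\lambda(\{2,5,7\})=1$. Both sets are invariant under negation modulo $7$. So every admissible $\iota$ fixes both of the tableaux
\[
\begin{ytableau}1&2&4&5\\3&6&7\end{ytableau}
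\qquad\text{and}\qquad
\begin{ytableau}1&2&5&7\\3&4&6\end{ytableau}
\]
with descent set $\{2,5\}$. Evacuation interchanges them. Moreover, the Specht character of $(4,3)$ vanishes on the cycle types $(7)$ and $(2,2,2,1)$. It therefore restricts to the regular character of the dihedral group of order $14$, for which $\iota$ would have no fixed points.

\subsection{Explicit constructions}

In Theorem~\ref{thm:CSP} the map $\cDes$ may be taken to be the explicit one of Huang~\cite{Huang}, but our $p$ and $\iota$ depend on choices. Bj\"orner's question asks for an explicit action, and in that form it is not answered here.

\begin{problem}
For shapes satisfying condition (a) of Theorem~\ref{thm:CSP}, find a combinatorial rule for $p$ and $\iota$, and a bijection between the fixed points of $p^{n/d}$ and $\SYT(\theta^{[d]})$ which explains \eqref{eq:fixed}.
\end{problem}

\begin{problem}
Find a combinatorial rule, uniform in the root system, for an affine extension of the descent map on $\FFF^{\gamma,K}$ when $\gamma\ne\rho^\vee$.
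\end{problem}

\begin{thebibliography}{99}

\bibitem{AHR}
R.~M.~Adin, P.~Heged\"us and Y.~Roichman,
Higher Lie characters and cyclic descent extension on conjugacy classes,
{\tt arXiv:1909.04460}.

\bibitem{ARR}
R.~M.~Adin, V.~Reiner and Y.~Roichman,
On cyclic descents for tableaux,
{\tt arXiv:1710.06664}; numbering as in the version of November 22, 2017.

\bibitem{AA}
P.~Alexandersson and N.~Amini,
The cone of cyclic sieving phenomena,
{\em Discrete Math.} {\bf 342} (2019), 1581--1601.

\bibitem{ALPU}
P.~Alexandersson, S.~Linusson, S.~Potka and J.~Uhlin,
Refined Catalan and Narayana cyclic sieving,
{\tt arXiv:2010.11157}.

\bibitem{APRU}
P.~Alexandersson, S.~Pfannerer, M.~Rubey and J.~Uhlin,
Skew characters and cyclic sieving,
{\em Forum Math.\ Sigma} {\bf 9} (2021); {\tt arXiv:2004.01140}.

\bibitem{Bjorner}
A.~Bj\"orner,
Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings,
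{\em Adv.\ in Math.} {\bf 52} (1984), 173--212.

\bibitem{BW}
A.~Borel and N.~Wallach,
Continuous cohomology, discrete subgroups, and representations of reductive groups,
2nd edition, Amer.\ Math.\ Soc., Providence, RI, 2000.

\bibitem{Cellini}
P.~Cellini,
Cyclic Eulerian elements,
{\em Europ.\ J.\ Combin.} {\bf 19} (1998), 545--552.

\bibitem{DDJO}
M.~W.~Davis, J.~Dymara, T.~Januszkiewicz and B.~Okun,
Cohomology of Coxeter groups with group ring coefficients: II,
{\tt arXiv:math/0512001}.

\bibitem{DPS}
K.~Dilks, T.~K.~Petersen and J.~Stembridge,
Affine descents and the Steinberg torus,
{\em Adv.\ in Appl.\ Math.} {\bf 42} (2009), 423--444.

\bibitem{DJ}
J.~Dymara and T.~Januszkiewicz,
Cohomology of buildings and their automorphism groups,
{\em Invent.\ Math.} {\bf 150} (2002), 579--627.

\bibitem{Huang}
B.~Huang,
Cyclic descents for general skew tableaux,
{\em J.\ Combin.\ Theory Ser.\ A} {\bf 169} (2020); {\tt arXiv:1808.04918}.

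\bibitem{KL}
D.~Kazhdan and G.~Lusztig,
Representations of Coxeter groups and Hecke algebras,
{\em Invent.\ Math.} {\bf 53} (1979), 165--184.

\bibitem{Lusztig}
G.~Lusztig,
Affine Hecke algebras and their graded version,
{\em J.\ Amer.\ Math.\ Soc.} {\bf 2} (1989), 599--635.

\bibitem{Macdonald}
I.~G.~Macdonald,
Symmetric functions and Hall polynomials,
2nd edition, Oxford University Press, 1995.

\bibitem{OS}
E.~Opdam and M.~Solleveld,
Homological algebra for affine Hecke algebras,
{\em Adv.\ Math.} {\bf 220} (2009), 1549--1601.

\bibitem{Pfannerer}
S.~Pfannerer,
A refinement of the Murnaghan--Nakayama rule by descents for border strip tableaux,
{\tt arXiv:2105.13750}.

\bibitem{Ram1}
A.~Ram,
Calibrated representations of affine Hecke algebras,
{\tt arXiv:math/0401323}.

\bibitem{Ram2}
A.~Ram,
Affine Hecke algebras and generalized standard Young tableaux,
{\em J.\ Algebra} {\bf 260} (2003), 367--415.

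\bibitem{RSW}
V.~Reiner, D.~Stanton and D.~White,
The cyclic sieving phenomenon,
{\em J.\ Combin.\ Theory Ser.\ A} {\bf 108} (2004), 17--50.

\bibitem{Rhoades}
B.~Rhoades,
Cyclic sieving, promotion, and representation theory,
{\em J.\ Combin.\ Theory Ser.\ A} {\bf 117} (2010), 38--76.

\bibitem{Solomon}
L.~Solomon,
A decomposition of the group algebra of a finite Coxeter group,
{\em J.\ Algebra} {\bf 9} (1968), 220--239.

\bibitem{EC2}
R.~P.~Stanley,
Enumerative combinatorics, Vol.~2,
Cambridge University Press, Cambridge, 1999.

\end{thebibliography}
\end{document}
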